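\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tF}{\widetilde F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}


\title[One homotopy shows that expanders prevent Property (H)]{One homotopy shows that\\ expanders prevent Property (H)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht proved that
Kasparov and Yu's Property (H) fails in every Banach space which coarsely
contains expanders. We give a simpler proof of their main theorem. The sphere
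maps in question are contracted by one explicit homotopy, built directly from
the given embeddings, and one application of the Poincar\'e inequality shows
that this homotopy is well defined.
\end{abstract}

\maketitle

\section{Introduction}

An effective way of verifying the Novikov conjecture for a countable group is to
embed the group coarsely into a well-behaved Banach space. Hilbert space serves
this purpose (\cite{Yu,STY}), but some groups do not embed there
(\cite{Gromov}). Kasparov and Yu proved that any Banach space with Property (H)
serves as well (\cite[Theorem 1.2]{KY}). Here, \emph{Property (H)} for a Banach
space $X$ asks for finite dimensional subspaces
$X_1\subseteq X_2\subseteq\cdots$ with dense union in $X$, finite dimensional
subspaces $H_1\subseteq H_2\subseteq\cdots$ of $\ell_2$, and a uniformly
continuous map of unit spheres $F\colon S_X\to S_{\ell_2}$ which restricts to a
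degree one map $S_{X_j}\to S_{H_j}$ for every $j$. \emph{Rational Property (H)}
only asks that these degrees be nonzero. Examples include the separable Banach
lattices of nontrivial cotype (\cite[Theorem 1.1]{CW}); see \cite{CWZ} for
further ones.

Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht recently showed
that this method cannot reach all countable groups. The purpose of this note is
to give a simpler proof of their main result, \cite[Theorem 1]{BGLMPS}.

\begin{theorem}\label{Thm.main}
For each $n\in\N$, let $X_n$ be a finite dimensional normed space, $Y_n$ a finite
dimensional subspace of $L_1$, and $F_n\colon S_{X_n}\to S_{Y_n}$ a map. Suppose
that $(F_n)_n$ is equi-uniformly continuous and that some sequence of expander
graphs $(V_n,E_n)_n$ admits equi-coarse embeddings
$(\varphi_n\colon V_n\to X_n)_n$. Then all but finitely many $F_n$ are
null-homotopic, and hence have degree zero.
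\end{theorem}

Dropping the index $n$ and writing $\tF$ for the positively homogeneous extension
of $F$, the null-homotopy is the normalization of
\begin{equation}\label{Eq.homotopy}
\Phi_t(x)=\sum_{v\in V}\tF\big((1-t)x+t\varphi(v)\big),
\qquad x\in S_X,\ t\in[0,1].
\end{equation}
Since $\Phi_0=|V|F$ and $\Phi_1$ is constant, the only thing to prove is that this
sum never vanishes. Before doing so, we recall the two consequences drawn in
\cite{BGLMPS}.

\begin{corollary}\label{Cor.H}
A Banach space with rational Property (H) admits no equi-coarse embeddings of a
sequence of expander graphs. In particular, it does not contain the spaces
$(\ell_\infty^n)_n$ with uniform distortion.
\end{corollary}

\begin{proof}
Let $F$, $(X_j)_j$ and $(H_j)_j$ witness the property, and suppose that such
embeddings $(\varphi_n)_n$ exist. Moving each value of $\varphi_n$ by at most $1$
keeps the embeddings equi-coarse, so we may assume that $\varphi_n$ maps into some
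$X_{j(n)}$. Each $H_j$ is isometric to a span of independent Gaussians in $L_1$.
By Theorem~\ref{Thm.main}, $F\colon S_{X_{j(n)}}\to S_{H_{j(n)}}$ has degree zero
for large $n$, a contradiction. For the last claim, note that every finite metric
space embeds isometrically into some $\ell_\infty^n$.
\end{proof}

The case of $c_0$ was settled independently by L.~Cheng, Q.~Cheng and Y.~Wang
(\cite[Theorem 1.1]{CCW}). In \S\ref{disclaimer} we say what our argument takes
from \cite{BGLMPS} and \cite{CCW}, and which of their steps it removes.

\begin{corollary}\label{Cor.Group}
Some finitely generated group embeds coarsely into no Banach space with rational
Property (H).
\end{corollary}

\begin{proof}
By \cite[Theorem 4]{Osajda}, the Cayley graph of some finitely generated group
contains isometric copies of a sequence of expander graphs. A coarse embedding of
the group restricts to equi-coarse embeddings of these copies, so
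Corollary~\ref{Cor.H} applies.
\end{proof}

Our terminology is that of \cite{BGLMPS}. A finite graph $(V,E)$ is a
\emph{$(k,h)$-expander} if its degrees are at most $k$ and every $A\subseteq V$
with $|A|\leq|V|/2$ has at least $h|A|$ neighbors outside $A$. In a
\emph{sequence of expander graphs}, $k\in\N$ and $h>0$ are fixed and
$|V_n|\to\infty$; see \cite{Lubotzky} for constructions. Let $d_n$ be the path
metric of $V_n$. The maps $\varphi_n$ are \emph{equi-coarse embeddings} if
\begin{equation}\label{Eq.coarse}
\rho(d_n(u,v))\leq\|\varphi_n(u)-\varphi_n(v)\|\leq Ld_n(u,v)
\qquad (n\in\N,\ u,v\in V_n)
\end{equation}
for some $L>0$ and some nondecreasing unbounded
$\rho\colon[0,\infty)\to[0,\infty)$. The maps $F_n$ are \emph{equi-uniformly
continuous} if for every $\eps>0$ there is $\delta>0$ such that each $F=F_n$
satisfies
\begin{equation}\label{Eq.uc}
\|p-q\|\leq\delta\ \Longrightarrow\ \|F(p)-F(q)\|\leq\eps.
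\end{equation}
Scalars are real. This loses nothing, as complex $L_1$ is real-linearly isometric
to a subspace of real $L_1$.

\section{Proof of Main Result}

We use the classical Poincar\'e inequality for expanders
(cf.\ \cite[Theorem 4.7]{Ostrovskii}) in the following form, where $u\sim v$
denotes adjacency. If $(V,E)$ is a $(k,h)$-expander and $f\colon V\to L_1$
satisfies $\sum_{v}f(v)=0$, then
\begin{equation}\label{PI}
h\sum_{v}\|f(v)\|\leq\frac{h}{|V|}\sum_{u,v}\|f(v)-f(u)\|
\leq\sum_{v}\sum_{u\sim v}\|f(v)-f(u)\|. \tag{\textbf{P.I.}}
\end{equation}
For completeness, here is the usual proof. The first inequality is the triangle
inequality applied to $f(v)=\frac1{|V|}\sum_u(f(v)-f(u))$. The second does not
need the zero sum. For the indicator of a set $A\subseteq V$, it says that at
least $h|A||V\setminus A|/|V|$ edges leave $A$, which follows from the expansion
of the smaller of $A$ and $V\setminus A$. Integrating over the level sets
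$\{f>s\}$ gives it for real-valued $f$, and integrating over the underlying
measure space gives it for $L_1$-valued $f$.

Given normed spaces $X,Y$ and a continuous map $F\colon S_X\to S_Y$, define
$\tF\colon X\to Y$ by $\tF(ap)=aF(p)$ for $a\geq0$ and $p\in S_X$. This map
preserves norms and is continuous. We need one estimate for it, whose useful
feature is that both sides scale in the same way.

\begin{lemma}\label{Lemma}
If $F$ satisfies \eqref{Eq.uc} and $K=1+4/\delta$, then
\[
\|\tF(x)-\tF(y)\|\leq\eps\|x\|+K\|x-y\|\quad\text{for all }x,y\in X.
\]
\end{lemma}

\begin{proof}
Write $x=ap$ and $y=bq$ with $a,b\geq0$ and $p,q\in S_X$. Then
$|a-b|\leq\|x-y\|$, and so $a\|p-q\|=\|x-y+(b-a)q\|\leq2\|x-y\|$. As $S_Y$ has
diameter $2$, \eqref{Eq.uc} gives $\|F(p)-F(q)\|\leq\eps+\frac2\delta\|p-q\|$.
Hence
\[
\|aF(p)-bF(q)\|\leq a\|F(p)-F(q)\|+|a-b|
\leq\eps\|x\|+\Big(\frac4\delta+1\Big)\|x-y\|.\qedhere
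\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.main}]
Let the graphs be $(k,h)$-expanders and let $L,\rho$ be as in \eqref{Eq.coarse}.
Choose $\delta$ as in \eqref{Eq.uc} for $\eps=h/(2k)$, put $K=1+4/\delta$, and
choose $r\in\N$ with $\rho(r)>8kKL/h$. Fix any $n$ with $|V_n|\geq2(k+1)^r$ and
drop it from the notation.

The map $\Phi$ in \eqref{Eq.homotopy} is $Y$-valued and continuous in $(t,x)$. If
it has no zero, then $\Phi_t(x)/\|\Phi_t(x)\|$ is a homotopy in $S_Y$ from $F$ to
a constant map, and we are done. So suppose that $\Phi_t(x)=0$. Then $t>0$,
because $\Phi_0=|V|F$. The points $z_v=(1-t)x+t\varphi(v)$ satisfy
\[
\sum_v\tF(z_v)=0\qquad\text{and}\qquad z_v-z_u=t\big(\varphi(v)-\varphi(u)\big).
\]
Since $\tF$ preserves norms, \eqref{PI} and Lemma~\ref{Lemma} give
\begin{equation}\label{Eq.key}
h\sum_v\|z_v\|\leq\sum_v\sum_{u\sim v}\|\tF(z_v)-\tF(z_u)\|
\leq\frac h2\sum_v\|z_v\|+K\sum_v\sum_{u\sim v}\|z_v-z_u\|.
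\end{equation}
The last double sum is at most $k|V|\cdot tL$, so
$\frac1{|V|}\sum_v\|z_v\|\leq2kKLt/h$. On the other hand, a ball of radius $r$ in
$V$ has at most $(k+1)^r\leq|V|/2$ vertices, so $\|z_v-z_u\|\geq t\rho(r)$ for at
least half of all pairs $(u,v)$. Therefore
\[
\frac{t\rho(r)}2\leq\frac1{|V|^2}\sum_{u,v}\|z_v-z_u\|
\leq\frac2{|V|}\sum_v\|z_v\|\leq\frac{4kKLt}h .
\]
Dividing by $t$ contradicts the choice of $r$.
\end{proof}

\begin{remark*}
Inequality \eqref{Eq.key} uses no property of $\varphi$, so the proof gives a
little more. Let $Y\subseteq L_1$, and suppose that a continuous map
$F\colon S_X\to S_Y$ satisfies \eqref{Eq.uc} with $\eps=h/(2k)$ and is not
null-homotopic. Then, for every $(k,h)$-expander and \emph{every}
$\varphi\colon V\to X$, the sum \eqref{Eq.homotopy} vanishes at some point with
$t>0$. Combining \eqref{Eq.key} with
$\sum_{u,v}\|z_v-z_u\|\leq2|V|\sum_v\|z_v\|$ and dividing by $t$, we obtain the
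$X$-valued Poincar\'e inequality
\[
\frac h{|V|}\sum_{u,v}\|\varphi(v)-\varphi(u)\|
\leq\Big(4+\frac{16}\delta\Big)\sum_v\sum_{u\sim v}\|\varphi(v)-\varphi(u)\|.
\]
By density, such an inequality holds in every Banach space with rational
Property~(H).
\end{remark*}

\subsection{AI usage disclaimer}
This note was written by an AI system. Its proof has not been machine-checked; the
Lean formalization accompanying \cite{BGLMPS} belongs to that paper.

\subsection{Disclaimer on originality of the work}\label{disclaimer}
Theorem~\ref{Thm.main} and its corollaries are due to the authors of
\cite{BGLMPS}, whose proof also yields a null-homotopy. The idea of averaging
translates of an extension of $F$, and of controlling the average by a Poincar\'e
inequality, is common to \cite{BGLMPS} and \cite{CCW}. From the former we take
the homogeneous extension and the standard count of distant pairs. From the
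latter we take the idea of applying the Poincar\'e inequality only at a zero of
the average.

Both papers apply a modulus of continuity at a fixed scale, and both truncate in
order to do so. In \cite{BGLMPS}, the embeddings are first truncated, recentered
and rescaled (\cite[Lemma 4]{BGLMPS}), which takes a separate application of the
Poincar\'e inequality. The averages are then bounded from below once on the
sphere and once on the ball, and two homotopies are concatenated. The argument of
\cite[Section 2]{CCW}, which is written for Euclidean targets and reversible
Markov chains, is the closest to ours. There the extension is cut off at a radius
$R$. A centering lemma produces a zero of the average, by way of a limit at
infinity, an auxiliary homotopy on a large sphere, and an extension over the
ball. The two sides of the Poincar\'e inequality are then estimated by setting
aside the vertices and edges which meet the ball of radius $R$.

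Our contribution is the homotopy \eqref{Eq.homotopy}, together with the
observation that the scale-invariant estimate \eqref{Eq.key} treats all $t>0$ and
all $x$ at once. The embeddings are used as given, nothing is truncated, and all
edges obey the same bound. No centering lemma or limit is needed, since the
endpoints of \eqref{Eq.homotopy} are exactly $|V|F$ and a constant.

The tools themselves are older. Topological centering before applying a spectral
inequality goes back at least to Hersch \cite{Hersch}, and it is used for
nonlinear spectral gaps in \cite{ANNRW}. Lemma~\ref{Lemma} is a form of the
standard continuity estimate for homogeneous extensions
(cf.\ \cite[Proposition 2.9]{OS} and \cite[Section 3.3]{Mimura}). The transfer of
Poincar\'e inequalities through Mazur-type maps appears in \cite{Matousek},
\cite[Theorem A.1]{Ozawa} and \cite[Theorem A]{Mimura}, where the maps have
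uniformly continuous inverses.

\begin{thebibliography}{BGLMPS26}

\bibitem[ANNRW18]{ANNRW}
A.~Andoni, A.~Naor, A.~Nikolov, I.~Razenshteyn, and E.~Waingarten,
\emph{H\"older homeomorphisms and approximate nearest neighbors},
59th IEEE Symposium on Foundations of Computer Science (FOCS), 2018.

\bibitem[BGLMPS26]{BGLMPS}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a, and
Th.~Schlumprecht, \emph{Expanders prevent Property (H)}, arXiv:2609.22416 (2026).

\bibitem[CCW26]{CCW}
L.~Cheng, Q.~Cheng, and Y.~Wang,
\emph{On Property (H) of $c_0$ and Lipschitz problems of Gromov and Johnson},
arXiv:2609.15817 (2026).

\bibitem[CW18]{CW}
Q.~Cheng and Q.~Wang,
\emph{On Banach spaces with Kasparov and Yu's Property (H)},
J. Math. Anal. Appl. \textbf{457} (2018), 200--213.

\bibitem[CWZ26]{CWZ}
Q.~Cheng, Y.~Wang, and Y.~Zhang,
\emph{Uniform embeddings of Banach space spheres into Hilbert spaces and
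Property (H)}, arXiv:2610.06543 (2026).

\bibitem[Gro03]{Gromov}
M.~Gromov, \emph{Random walk in random groups},
Geom. Funct. Anal. \textbf{13} (2003), 73--146.

\bibitem[Her70]{Hersch}
J.~Hersch,
\emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970),
A1645--A1648.

\bibitem[KY12]{KY}
G.~Kasparov and G.~Yu,
\emph{The Novikov conjecture and geometry of Banach spaces},
Geom. Topol. \textbf{16} (2012), 1859--1880.

\bibitem[Lub10]{Lubotzky}
A.~Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures},
Modern Birkh\"auser Classics, Birkh\"auser, Basel, 2010.

\bibitem[Mat97]{Matousek}
J.~Matou\v{s}ek, \emph{On embedding expanders into $\ell_p$ spaces},
Israel J. Math. \textbf{102} (1997), 189--197.

\bibitem[Mim15]{Mimura}
M.~Mimura, \emph{Sphere equivalence, Banach expanders, and extrapolation},
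Int. Math. Res. Not. IMRN (2015); arXiv:1310.4737.

\bibitem[OS94]{OS}
E.~Odell and Th.~Schlumprecht, \emph{The distortion problem},
Acta Math. \textbf{173} (1994), 259--281.

\bibitem[Osa20]{Osajda}
D.~Osajda,
\emph{Small cancellation labellings of some infinite graphs and applications},
Acta Math. \textbf{225} (2020), 159--191.

\bibitem[Ost13]{Ostrovskii}
M.~Ostrovskii, \emph{Metric embeddings},
De Gruyter Studies in Mathematics, vol.~49, De Gruyter, Berlin, 2013.

\bibitem[Oza04]{Ozawa}
N.~Ozawa, \emph{A note on non-amenability of $\mathcal B(\ell_p)$ for $p=1,2$},
Internat. J. Math. \textbf{15} (2004), 557--565.

\bibitem[STY02]{STY}
G.~Skandalis, J.~L. Tu, and G.~Yu,
\emph{The coarse Baum--Connes conjecture and groupoids},
Topology \textbf{41} (2002), 807--834.

\bibitem[Yu00]{Yu}
G.~Yu,
\emph{The coarse Baum--Connes conjecture for spaces which admit a uniform
embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

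\end{thebibliography}

\end{document}
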